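\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hS}{\widehat{\mathsf{S}}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Exp}{Exp}
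\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Frobenius Intertwiners of Quiver Varieties at Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi(z,a,q)$ be the capping operator of a Nakajima variety. Koroteev and Smirnov showed, in the basis of isolated torus fixed points, that the poles of $\Psi(z,a,q)$ and $\Psi(z^p,a^p,q^{p^2})$ at roots of unity of order $p$ cancel in their ratio. We compute this ratio. Once an Adams operation and a gamma class are inserted, it is given by a capped vertex whose descendant is built from cyclic quantum dilogarithms.

This yields the cancellation for every Nakajima variety, including the non-equivariant limit, integrally away from $p$, and at all roots of unity of order $pm$ with $m$ prime to $p$. No other order is possible. We then prove that the value of the ratio at such a root of unity, and each of its higher Taylor coefficients in $q$, is an algebraic function of $z$ and $a$, expressed by radicals in the Bethe roots. For isolated fixed points we also show that one plethystic exponential with integral coefficients carries the poles of $\Psi$ at all roots of unity.
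\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Quantum Difference Equation}
Let $X$ be the Nakajima variety of an arbitrary quiver with a generic stability condition. Let $T$ be the torus that scales the framings, the arrows and the symplectic form. We write $a$ for its coordinates, which include $\hbar$, and $z$ for the K\"ahler parameters\footnote{We use the shifted K\"ahler parameters, which agree with the $z_\#$ of \cite{KS} up to powers of $\hbar$; see Section \ref{s:vertex}. The sign in this shift matters when $p$ is even.}. The ring $\sK=K_T(X)$ is free over $\Z[a^{\pm1}]$. We fix a basis and treat operators as matrices. The capping operator $\Psi=1+O(z)$ is a power series in $z$ over $\Q(a,q)$. For each tautological line bundle $\cL$ it satisfies the quantum difference equation \cite{Ok,OS}
\begin{equation}\label{qde}
\Psi(zq^{\cL},a,q)\,\cL=\mathbf M_{\cL}(z,a,q)\,\Psi(z,a,q).
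\end{equation}
The coefficients of $\mathbf M_\cL$ are Laurent polynomials in $a,q$, while those of $\Psi$ have poles at roots of unity. For a matrix or vector $B(z,a,q)$ and an integer $p\ge1$, not necessarily prime, put
$$
B^{[p]}=B(z^p,a^p,q^{p^2}).
$$

Koroteev and Smirnov \cite[Theorem 1.2]{KS} discovered that $\Psi\,(\Psi^{[p]})^{-1}$ is regular at the complex roots of unity of order $p$. They apply steepest descent to the components of the vertex function at the torus fixed points. Their argument therefore takes $X^T$ to be finite and $a$ to be generic, and it produces the value of the ratio as a power series in $z$. In this paper we remove these restrictions, find all orders at which the poles cancel, and determine what kind of function the ratio is.

\subsection{The Intertwiner}
Let $\kk$ be an algebraically closed field. Put $\Lambda=\kk$ in characteristic zero. Otherwise let $\Lambda$ be the ring of Witt vectors of $\kk$, and embed $\kk^\times$ in $\Lambda^\times$ by Teichm\"uller lifts. For $t\in T(\kk)$ and a root of unity $\zeta\in\kk^\times$ set
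$$
\cO=\Lambda[[a-t,\,q-\zeta]].
$$
A matrix is \emph{regular at} $(t,\zeta)$ if its entries lie in $\cO[[z]]$.

We call $t$ \emph{generic} if $\kk=\CC$ and the coordinates of $t$ are algebraically independent. An element of $\Q(a,q)$ then lies in $\cO$ exactly when it has no pole along $q=\zeta$. We call $t$ \emph{$p$-regular} if the group generated by its coordinates contains no $p$-th root of unity other than $1$. Generic points are $p$-regular. So are the very general points of every subtorus, and so is $t=1$.

Suppose that $\zeta$ has order
\begin{equation}\label{order}
N=pm,\qquad \gcd(p,m)=1 .
\end{equation}
Let $x=(x_1,\dots,x_r)$ be the Grothendieck roots of the tautological bundles, and let $P$ be the polarization of $X$. Put $(y;q)_\infty=\prod_{i\ge0}(1-yq^i)$ and
\begin{equation}\label{gamma}
\begin{gathered}
g(y)=\frac{(y^p;q^{p^2})_\infty}{(y;q)_\infty},\qquad
\vartheta(y)=1+y+\dots+y^{p-1},\\
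\gamma(x)=\prod_{w\in P}\frac{g(w^{-1})}{\vartheta(w^{-1})\,g(\hbar^{-1}w^{-1})}.
\end{gathered}
\end{equation}
In Section \ref{s:gamma} we expand $\gamma$ in powers of $q-\zeta$, fix its branches and cut off its support. It then defines an invertible \emph{gamma class} $\Gamma\in\sK\otimes\cO$, and it can be inserted as a descendant in the capped vertex $\hV^{(\tau)}$. Let $\sA_p$ be the matrix whose columns are the images of the basis vectors under the Adams operation $\psi^p$. We define the \emph{Frobenius intertwiner} by
\begin{equation}\label{Fdef}
\sF=\Psi(z,a,q)\;\Gamma\,\sA_p\;\Psi(z^p,a^p,q^{p^2})^{-1}.
\end{equation}

\begin{Thm}\label{thmA}
Let $X$ be any Nakajima variety.
\begin{enumerate}
\item If $t$ is $p$-regular and the order of $\zeta$ satisfies \eqref{order}, then $\sF$ and $\sF^{-1}$ are regular at $(t,\zeta)$. Moreover, for every descendant $\tau(x,a)$,
\begin{equation}\label{Fformula}
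\sF\,\bigl(\hV^{(\tau)}\bigr)^{[p]}=\hV^{(\gamma\,\psi^p\tau)},\qquad \psi^p\tau=\tau(x^p,a^p).
\end{equation}
\item Let $t$ be generic. Let $\zeta$ be a root of unity at which $\Psi$ has a pole, and whose order is not of the form \eqref{order}. Then $\Psi\,C\,(\Psi^{[p]})^{-1}$ is not regular at $(t,\zeta)$ for any invertible matrix $C$ over $\cO$.
\end{enumerate}
\end{Thm}

If $X^T$ is finite and $t$ is generic, the factor $\Gamma\sA_p$ can be omitted in the fixed point basis (Corollary \ref{corKS}). The case $m=1$ is then the theorem of \cite{KS}. In general $\Gamma$ cannot be omitted, as we show in Section \ref{s:P1}. If $\kk$ has characteristic $\ell$, part (1) says that the Taylor coefficients of $\sF$ are $\ell$-adic integers.

Some hypothesis on $t$ is needed, because $\Gamma$ itself branches when, for instance, $X=T^*\PP^1$ and $a_1/a_2$ is a nontrivial $p$-th root of unity. We do not claim that $p$-regularity is the weakest such hypothesis.

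\subsection{Algebraicity and Bethe Roots}
For $0\le j<N$ let $0\le j'<N$ be the multiple of $p$ congruent to $j$ modulo $m$. Put
\begin{equation}\label{dilog}
D(y)=\prod_{j=0}^{N-1}(1-\zeta^jy)^{(j-j')/m},\qquad
\cD(x)=\prod_{w\in P}\frac{D(w^{-1})}{D(\hbar^{-1}w^{-1})}.
\end{equation}
Both are rational functions. For $m=1$ the first one is the cyclic quantum dilogarithm $\prod_j(1-\zeta^jy)^j$.

Every symmetric Laurent polynomial $\sigma(x)$ defines an operator $\cM_\sigma(z,a)$ of quantum multiplication. The joint eigenvalues of these operators have the form $\sigma\mapsto\sigma(b)$ for finitely many points $b=b(z,a)$, taken up to the Weyl group. Following \cite{PSZ,KPSZ,AO}, we call them the \emph{Bethe roots}. We use only this description of them, and we do not assume that the spectrum is simple.

\begin{Thm}\label{thmB}
In the setting of Theorem \ref{thmA}(1) let $\kk=\CC$, and write $\sF=\sum_{k\ge0}\sF_k(z,a)(q-\zeta)^k$. Then every $\sF_k$ is algebraic over $\CC(z,a)$. More precisely,
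\begin{equation}\label{Falg}
\sF_k=\sum_{x}\cD(x)^{1/p}\,R_{k,x},
\end{equation}
where $R_{k,x}$ is a matrix over the field $\CC(z,a)(x)$. The sum runs over the finitely many points $x$ such that $x^N=b(z^N,a^N)$ for a Bethe root $b$ and $\cD(x)\ne0,\infty$.
\end{Thm}

Thus all the $\sF_k$ are defined over one finite extension, obtained from the Bethe roots by extracting radicals. In particular they converge near $z=0$ and have finite monodromy. They need not be rational; see Section \ref{s:P0}.

The proof uses the rationality of the capped vertex, due to Smirnov \cite{S1} for the Jordan quiver and to Zhu \cite{Zh} in general. We state it as Theorem \ref{rational}. Our other two theorems do not depend on it.

\subsection{All Roots of Unity at Once}
For a series $f$ without constant term in $z$ put $\Exp(f)=\exp\sum_{k\ge1}\frac1k f(z^k,a^k,q^k)$. Let
$$
\sB_0=\Z[a^{\pm1}]\bigl[(1-w)^{-1}\bigr],\qquad
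\sB=\Z[a^{\pm1},q^{\pm1}]\bigl[(1-wq^k)^{-1}\bigr],
$$
where $w$ runs over the nontrivial characters of $T$ and $k$ over $\Z$. Elements of $\sB$ have no poles at roots of unity.

\begin{Thm}\label{thmC}
Suppose that $X^T$ is finite. In the basis of idempotents of the fixed points $j\in X^T$ there is a unique factorization
$$
\Psi=\Psi^{\mathrm{reg}}\cdot\diag\Bigl(\Exp\frac{\Omega_j(z,a)}{1-q}\Bigr)
$$
in which $\Psi^{\mathrm{reg}}=1+O(z)$ has entries in $\sB[[z]]$ and the $\Omega_j\in\sB_0[[z]]$ have no constant term.
\end{Thm}

Write $\Omega_j=\sum_d\Omega_{j,d}z^d$. By \eqref{qde}, the eigenvalues of $\mathbf M_\cL(z,a,1)$ are then
$$
\cL|_j\cdot\Exp\Bigl(-\sum_d\langle\cL,d\rangle\,\Omega_{j,d}\,z^d\Bigr).
$$

\subsection{Earlier Work}
The substitution $q\mapsto q^{p^2}$ for quiver varieties, and the use of the intertwiner to conjugate the $p$-curvature, are due to \cite{KS}. Bai and Lee \cite{BL} identified the $p$-curvature with a quantum Adams operation; the case $n=1$ of our Lemma \ref{recurrence} is close to their construction. Tarasov and Varchenko \cite{TV} constructed eigenvectors of the $p$-curvature from integral representations. Smirnov \cite{S2} constructed a different, $p$-adic intertwiner for $T^*\PP^n$, with $q\mapsto q^p$. Its constant term is also a gamma class.

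For stable maps, Givental and Tonita \cite{GT} describe the expansions of the $J$-function at roots of unity by means of an Adams operation and a multiplicative class of the same kind as $\Gamma$. The regularity in Theorem \ref{thmA} for $m=1$ and $\kk=\CC$ is a quasimap counterpart of their description, although our proof does not use it. The expansion of $(y;q)_\infty$ at a root of unity is classical \cite{BR,GZ}. Theorem \ref{thmC} says that vertex functions are admissible series in the sense of Kontsevich and Soibelman \cite[\S6]{KoS}, over the ring $\sB$. For Nahm sums, results parallel to Theorems \ref{thmB} and \ref{thmC} are proved in \cite{KoS,GZ,GSWZ}.

Our method is an exact identity. The Frobenius twist of a vertex function is again a vertex function of $X$, with one more descendant. This descendant removes the terms whose degree is not divisible by $p$ and corrects the others.

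\subsection{Example $X=T^*\PP^0$}\label{s:P0}
Put $y=a/x$ and $h=\hbar^{-1}$. The bare vertex functions are
$$
V^{(y^k)}=\sum_{n\ge0}\frac{(h;q)_n}{(q;q)_n}q^{kn}z^n
=\frac{(hz;q)_\infty}{(z;q)_\infty}\cdot\frac{(z;q)_k}{(hz;q)_k}.
$$
Hence $\Omega=(h-1)z$, and $\Psi$ has poles at all roots of unity. Let $N=p>1$ and $g_0=D^{1/p}$. Up to a factor rational in $z$, the matrix $\sF_0$ equals $g_0(hz)/g_0(z)$, so it is not rational.

At $q=\zeta$ the functional $\tau\mapsto V^{(\tau)}/V^{(1)}$ vanishes on the multiples of $y^p-\beta^p$, where $\beta=\bigl(\frac{1-z^p}{1-h^pz^p}\bigr)^{1/p}$. Among the roots of this polynomial, the support of $\gamma$ contains only $y=\beta$. Formula \eqref{Fformula} becomes
$$
\frac{g_0(hz)}{g_0(z)}=\frac{g_0(\beta)\,g_0(h)}{g_0(1)\,g_0(h\beta)\,\vartheta(\beta)}
\sum_{k=0}^{p-1}\frac{(z;\zeta)_k}{(hz;\zeta)_k}\,\beta^{-k}.
$$
This is a form of the cyclic summation identity of Kashaev, Mangazeev and Stroganov \cite{KMS}.

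\section{Vertex Functions}

\subsection{Tautological classes}
Write $X=\mu^{-1}(0)^s/G$, where $G=\prod_iGL(v_i)$ acts on $E=M\oplus\hbar^{-1}M^*$ and $M$ is the space of framed representations of the quiver. The $x_i$ are coordinates on a maximal torus of $G$, and $W$ is the Weyl group. Put
$$
P=M-\fg,\qquad \cT=P+\hbar^{-1}P^*,\qquad \sS=\Z[x^{\pm1}]^W .
$$
Products over the weights of a virtual representation are taken with multiplicities, which may be negative.

We use two standard facts. The module $\sK$ is free of finite rank over $\Z[a^{\pm1}]$ \cite[\S7]{Na}; the argument there, by Bia\l ynicki-Birula cells and a decomposition of the diagonal, also applies to quivers with loops. The map $\sS[a^{\pm1}]\to\sK$ is surjective \cite{MN}. We choose descendants $\tau_i\in\sS[a^{\pm1}]$ that lift our basis.

Let $d\in\Z^r$ be a dominant cocharacter of $G$, with stabilizer $W_d\subset W$. The subscripts ${\ge0}$ and ${<0}$ select the weights $w$ with $\langle w,d\rangle\ge0$ and $\langle w,d\rangle<0$. Let $G_{\ge0}$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$. Then
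$$
Y_d=\mu^{-1}(0)^s/G_{\ge0}
$$
is a flag bundle over $X=Y_0$. Every $f\in\Z[x^{\pm1}]^{W_d}$ defines a class in $K_T(Y_d)$. For a component $Z$ of $Y_d^T$, let $x_Z$ be the $r$-tuple of $T$-weights of the graded pieces of the tautological flags on $Z$.

\begin{Lem}\label{support}
Let $\phi$ be a homomorphism from $K_T(Y_d)$ to a field, with $\phi(a)=t$. Then there is a component $Z$ such that $\phi(f)=f(x_Z(t))$ for all $f$. In particular, a class $f(x,a,q)$ becomes invertible once all the scalars $f(x_Z,a,q)$ are inverted.
\end{Lem}

\begin{proof}
The module $K_T(Y_d)$ is free, so it embeds in $K_T(Y_d^T)$ by the localization theorem. The class $f-f(x_Z)$ is nilpotent on $Z$. Hence $\prod_Z(f_Z-f_Z(x_Z))$ is nilpotent for every choice of classes $f_Z$. If the lemma failed, we could choose the $f_Z$ so that $\phi$ kills none of the factors.
\end{proof}

\subsection{Bare and capped vertices}\label{s:vertex}
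We consider quasimaps from $\PP^1$ to $X$ \cite{CKM,Ok}, with $q$ the weight of $T_0\PP^1$. They are counted with the weight
\begin{equation}\label{weight}
z^{\deg}\,(-\hbar)^{-\deg P}\;\cO^{\mathrm{vir}}\otimes\det H^\bullet\bigl(P(-\infty)\bigr)^{-1}.
\end{equation}
By Serre duality this is the symmetrized virtual structure sheaf of \cite{Ok}, divided by the constant $\mathcal K_X^{1/2}$, with the factor $(-\hbar^{1/2})^{\deg P}$ absorbed in $z^{\deg}$.

The degree of a quasimap pairs nonnegatively with an open cone of stability conditions. After a monomial change of the K\"ahler parameters we may therefore assume that only nonnegative powers of $z$ occur.

Insert a descendant $\tau\in\sS[a^{\pm1}]$ at $\infty$ and push forward by the evaluation at $0$. Quasimaps nonsingular at $0$ give the bare vertex $V^{(\tau)}$, and quasimaps relative at $0$ give the capped vertex $\hV^{(\tau)}$. Both equal $\tau+O(z)$. Localization in $q$ and properness of the relative evaluation map give
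\begin{equation}\label{cap}
\hV^{(\tau)}=\Psi\,V^{(\tau)}\in\sK[q^{\pm1}][[z]];
\end{equation}
see \cite[\S7.4]{Ok} and \cite{KPSZ}. Let $\widehat{\mathbf V}$ be the matrix with columns $\hV^{(\tau_i)}$. It equals $1+O(z)$, so it is invertible over $\Z[a^{\pm1},q^{\pm1}][[z]]$.

\subsection{The localization formula}
A $\CC^\times_q$-fixed quasimap that is nonsingular at $0$ is constant away from $\infty$, and its bundles split as $\bigoplus\cO(d_i)$. The fixed locus is the disjoint union, over dominant $d$, of the schemes
$$
F_d=\bigl(\mu^{-1}(0)^s\cap E_{\ge0}\bigr)/G_{\ge0}\subset Y_d ;
$$
see \cite[\S7.2]{Ok} and \cite{We}. Finitely many of them are nonempty in each degree $|d|$. The fixed part of the tangent complex is $\fg_{\ge0}\to E_{\ge0}\to\hbar^{-1}(\fg^*)_{\ge0}$. Thus $F_d$ carries the obstruction theory of the zero locus of $\mu$ in $E^s_{\ge0}/G_{\ge0}$. Its virtual tangent class relative to $X$ is $-\cT_{<0}$. The map $\pi:F_d\to X$ is projective, and we define a $\sK$-linear map
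$$
I_d:K_T(Y_d)\to\sK,\qquad I_d(f)=\pi_*\bigl(\cO^{\mathrm{vir}}_{F_d}\otimes f\bigr).
$$
These objects depend only on the signs of the numbers $\langle w,d\rangle$. Hence
\begin{equation}\label{scaling}
Y_{pd}=Y_d,\qquad I_{pd}=I_d .
\end{equation}

For $n\in\Z$ let $(y;q)_n=(y;q)_\infty/(yq^n;q)_\infty$. Define rational functions of $x,a,q$ by
$$
C_d=\prod_{w\in P}\frac{(\hbar^{-1}w^{-1};q)_{\langle w,d\rangle}}{(qw^{-1};q)_{\langle w,d\rangle}},\qquad
\Delta_d=\prod_{u\in\cT_{<0}}(1-u^{-1}),\qquad c_d=\frac{C_d}{\Delta_d}.
$$

\begin{Prop}\label{loc}
Up to a signed monomial, $c_d$ is a ratio of $W_d$-invariant products of binomials $1-q^ky$, where $k\ne0$ and $y$ is a monomial in $x,a$. It defines a class in $K_T(Y_d)\otimes\Q(a,q)$, and
\begin{equation}\label{vertex}
V^{(\tau)}=\sum_d z^{|d|}\,I_d\bigl(c_d\,\tau(xq^{-d})\bigr).
\end{equation}
\end{Prop}

\begin{proof}
The fibers at $\infty$ of the tautological bundles have Grothendieck roots $xq^{-d}$. Let $u$ be a weight of $\cT$ and $n=\langle u,d\rangle$. Its contribution to the virtual normal bundle is $u(q^{-1}+\dots+q^{-n})$ if $n\ge0$, and $-u(q+\dots+q^{-n-1})$ if $n<0$. Its factor in the localization formula is therefore $1/(qu^{-1};q)_n$, divided by $1-u^{-1}$ when $n<0$. This factor involves only binomials with $k\neq0$. Lemma \ref{support} shows that their invariant products are invertible over $\Q(a,q)$.

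Now pair each $w\in P$ with $\hbar^{-1}w^{-1}$, and let $n=\langle w,d\rangle$. We have
$$
\frac1{(q\hbar w;q)_{-n}}=(-\hbar w)^nq^{-n(n-1)/2}\,(\hbar^{-1}w^{-1};q)_n .
$$
The monomial on the right is cancelled by the twist in \eqref{weight}. The product of all the factors is $c_d$.
\end{proof}

In particular, for a tautological line bundle $\cL$,
\begin{equation}\label{shift}
V^{(\cL\tau)}(z)=\cL\,V^{(\tau)}(zq^{-\cL}).
\end{equation}
Together with \eqref{cap}, this gives \eqref{qde}.

\subsection{Adams operations}
Let $\Fr$ act on $T$-equivariant K-theory by $\psi^p$, and on the other variables by $z\mapsto z^p$, $q\mapsto q^{p^2}$. On functions of $x,a$ it raises all arguments to the power $p$. In our basis of $\sK$ we have $\Fr(v)=\sA_p\,v^{[p]}$. Put
$$
\Theta_d=\frac{\Fr\Delta_d}{\Delta_d}=\prod_{u\in\cT_{<0}}\vartheta(u^{-1}).
$$
We need the following virtual form of the Adams--Riemann--Roch theorem.

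\begin{Lem}\label{ARR}
For $f\in K_T(Y_d)\otimes\Q(a,q)$ we have $\Fr I_d(f)=I_d(\Theta_d\Fr f)$.
\end{Lem}

\begin{proof}
By semilinearity we may take $f\in K_T(Y_d)$. Since $\vartheta(1)=p$, Lemma \ref{support} shows that both sides lie in the localization of $\sK\otimes\Q$ at $a=1$. This localization embeds in its completion, on which the equivariant Chern character is injective \cite{EG}.

Apply the virtual Grothendieck--Riemann--Roch theorem \cite{FG} to the finite-dimensional approximations of the Borel construction. It gives
$$
\ch I_d(f)=\pi_*\bigl(\ch(f)\,\td(\cT_{<0})^{-1}\cap[F_d]^{\mathrm{vir}}\bigr).
$$
Under the Chern character, $\psi^p$ multiplies classes of degree $i$ by $p^i$. The map $\pi_*(\,\cdot\,\cap[F_d]^{\mathrm{vir}})$ raises degrees by $\rk\cT_{<0}$. Applying $\psi^p$ therefore replaces $f$ by $\psi^pf$. It also replaces the factor $(1-e^{-s})/s$ of each Chern root $s$ of $\cT_{<0}$ by
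$$
p\cdot\frac{1-e^{-ps}}{ps}=\vartheta(e^{-s})\cdot\frac{1-e^{-s}}{s}.
$$
The extra factors multiply to $\ch\Theta_d$.
\end{proof}

\subsection{Formal descendants}
Fix any point $(t,\zeta)$. A \emph{formal descendant} is a symmetric collection of germs, that is, an element of
$$
\hS=\Bigl(\prod_{\xi\in(\kk^\times)^r}\cO[[x-\xi]]\Bigr)^W .
$$
Invariants commute with flat base change. Hence $\hS$ is the product of the completions of $\sS\otimes\cO$ at all maximal ideals over that of $\cO$. The subring $\sS\otimes\cO$ is dense in the product topology. Every homomorphism from it to a finite $\cO$-algebra extends continuously to $\hS$.

The same holds with $W_d$ in place of $W$. So the class $\tau(xq^{-d})\in K_T(Y_d)\otimes\cO$ is defined for $\tau\in\hS$. By Lemma \ref{support}, it depends only on the germs of $\tau(xq^{-d})$ at the points $x_Z(t)$. We define $V^{(\tau)}$ by \eqref{vertex} and set $\hV^{(\tau)}=\Psi V^{(\tau)}$. A priori these series have coefficients in $\sK\otimes\operatorname{Frac}\cO$.

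\begin{Lem}\label{formal}
The capped vertex is a continuous map $\hS\to\sK\otimes\cO[[z]]$.
\end{Lem}

\begin{proof}
Fix a monomial in $z$, and let $v(\tau)$ be its coefficient in $\Psi V^{(\tau)}$. Only finitely many $d$ contribute. So there is a nonzero $\delta\in\Z[a^{\pm1},q^{\pm1}]$ such that $\tau\mapsto\delta\,v(\tau)$ is a continuous map $\hS\to\sK\otimes\cO$. By \eqref{cap}, this map sends the dense subring $\sS\otimes\cO$ into the closed submodule $\delta\cdot(\sK\otimes\cO)$. Hence it sends all of $\hS$ there. Division by $\delta$ is continuous by the Artin--Rees lemma.
\end{proof}

\section{The Gamma Class}\label{s:gamma}

In this section $\zeta$ has order \eqref{order} and $t$ is $p$-regular. Note that $N$ is invertible in $\kk$.

\subsection{The function $g$ near a root of unity}
We regard $g$ as an element of $\Q(q)[[y]]$. It satisfies
\begin{equation}\label{geq}
g(q^py)=\rho(y)\,g(y),\qquad
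\rho(y)=\frac{(y;q)_p}{1-y^p}=\frac{(1-qy)\cdots(1-q^{p-1}y)}{\vartheta(y)} .
\end{equation}
Let $U=\Lambda\bigl[y,\ (1-\zeta^jy)^{-1}:p\nmid j\bigr]\subset\Lambda[[y]]$.

\begin{Lem}\label{glemma}
The series $g^p$ is a unit of $U[[q-\zeta]]$. Its value at $q=\zeta$ is $D(y)$.
\end{Lem}

\begin{proof}
We first work over $\operatorname{Frac}\Lambda$, with $q=\zeta e^{\epsilon}$. We have $(y^p;q^{p^2})_\infty=\prod_{\xi^p=1}(\xi y;q^p)_\infty$. Each $\zeta^j$ is uniquely the product of a $p$-th root of unity and a power of $\zeta^p$, and this power is $\zeta^{j'}$. Therefore
$$
g(y)=\prod_{j=0}^{N-1}\frac{(\zeta^je^{j'\epsilon}y;\,e^{N\epsilon})_\infty}{(\zeta^je^{j\epsilon}y;\,e^{N\epsilon})_\infty}.
$$
Use $\log(y;q)_\infty=\sum_{k\ge1}y^k/k(q^k-1)$ and the generating function of the Bernoulli polynomials $B_i$. We get
\begin{equation}\label{logg}
\log g=\sum_{j=0}^{N-1}\sum_{i\ge0}\frac{B_i(j'/N)-B_i(j/N)}{i!}\,(N\epsilon)^{i-1}\Li_{2-i}(\zeta^jy).
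\end{equation}
The terms with $i=0$ vanish. So do the terms with $p\mid j$, since then $j'=j$. The terms with $i=1$ add up to $\frac1p\log D(y)$. For $i\ge2$ the function $\Li_{2-i}(u)$ is a polynomial in $(1-u)^{-1}$. This proves the lemma over $\operatorname{Frac}\Lambda$.

Now let $\kk$ have characteristic $\ell$. By Euler's expansions of $(y;q)_\infty^{\pm1}$, each coefficient of $g$ is an element of $\Z[q]$ divided by a product of cyclotomic polynomials $\Phi_n(q)$. By what we have just proved, no $\Phi_n$ with $n$ of the form \eqref{order} occurs in the reduced denominator. But $\Phi_n(\zeta)$ vanishes in $\kk$ only for $n=N\ell^i$, and these $n$ are of the form \eqref{order}. Hence $g^{\pm1}\in\Lambda[[q-\zeta,y]]$. It remains to note that $(U\otimes\operatorname{Frac}\Lambda)\cap\Lambda[[y]]=U$.
\end{proof}

\subsection{The descendant $\gamma$}
Let $H\subset\kk^\times$ be the group generated by $\zeta^p$ and the coordinates of $t$. If $\eta\in H$ and $\eta^p=1$, then $\eta^m$ lies in the group generated by the coordinates of $t$. Hence $\eta^m=1$, and so $\eta=1$. Applying this to $\eta=\zeta^{jm}$, we find
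\begin{equation}\label{H}
\zeta^j\in H\iff p\mid j .
\end{equation}
Consequently $g^p$, $\vartheta$ and $\rho$ expand to units of $\Lambda[[y-\eta,q-\zeta]]$ for every $\eta\in H$.

\begin{Lem}\label{branches}
One can choose $p$-th roots $g_\eta\in\Lambda[[y-\eta,q-\zeta]]$ of $g^p$, for all $\eta\in H$, so that $g_{\zeta^p\eta}(q^py)=\rho(y)\,g_\eta(y)$.
\end{Lem}

\begin{proof}
Roots exist by Hensel's lemma. Choose one at one point $\eta$ of each coset of $\langle\zeta^p\rangle$, and propagate it by the required equation. By \eqref{geq} we obtain $p$-th roots of $g^p$ again. After $m$ steps we return to $\eta$. At $q=\zeta$ we have
$$
\prod_{i=0}^{m-1}\rho(\zeta^{pi}y)=\frac{1-y^N}{\prod_{i=0}^{m-1}(1-\zeta^{p^2i}y^p)}=1 .
$$
So the last root agrees with $g_\eta$ at $q=\zeta$, and therefore equals $g_\eta$.
\end{proof}

Fix such a choice. We define $\gamma\in\hS$ as follows. At a point $\xi\in H^r$, its germ is the product \eqref{gamma}, formed with the branches $g_\eta$. This germ is a unit. \emph{At every other point the germ of $\gamma$ is zero.} Let $\Gamma$ be the image of $\gamma$ in $\sK\otimes\cO$. It is invertible, because all the points $x_Z(t)$ lie in $H^r$.

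\begin{Prop}\label{gammashift}
The following hold in $K_T(Y_d)\otimes\cO$. If $d\notin p\Z^r$, then $\gamma(xq^{-d})=0$. For every $d$,
$$
\gamma(xq^{-pd})=\Gamma\cdot\frac{\Fr C_d}{C_{pd}},
$$
where the last ratio is reduced as a rational function before it is evaluated.
\end{Prop}

\begin{proof}
It suffices to compare germs at the points $\xi\in H^r$. By \eqref{H}, the point $\xi\zeta^{-d}$ lies in $H^r$ only if $d\in p\Z^r$. This proves the first claim. Next, Lemma \ref{branches} gives, for all $n\in\Z$,
$$
\frac{g(q^{pn}y)}{g(y)}=\frac{(y;q)_{pn}}{(y^p;q^{p^2})_n},\qquad
\frac{(g/\vartheta)(q^{pn}y)}{(g/\vartheta)(y)}=\frac{(qy;q)_{pn}}{(q^{p^2}y^p;q^{p^2})_n}.
$$
Take $n=\langle w,d\rangle$. Put $y=\hbar^{-1}w^{-1}$ in the first identity and $y=w^{-1}$ in the second. Divide the second by the first, and multiply over $w\in P$.
\end{proof}

\section{The Frobenius Intertwiner}

\subsection{The Frobenius twist of the vertex}
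We keep the assumptions of Section \ref{s:gamma}.

\begin{Thm}\label{twist}
For every $\tau\in\sS[a^{\pm1}]$ we have
$\ V^{(\gamma\,\psi^p\tau)}=\Gamma\cdot\Fr V^{(\tau)}$.
\end{Thm}

\begin{proof}
Since $\Delta_{pd}=\Delta_d$, there is an identity of rational functions
$$
c_{pd}\cdot\frac{\Fr C_d}{C_{pd}}=\Theta_d\cdot\Fr c_d .
$$
Each of its four factors is a ratio of $W_d$-invariant Laurent polynomials whose denominator is invertible in $K_T(Y_d)\otimes\operatorname{Frac}\cO$. So the identity holds in that ring. Also $(\psi^p\tau)(xq^{-pd})=\Fr\bigl(\tau(xq^{-d})\bigr)$.

By Proposition \ref{gammashift}, only cocharacters divisible by $p$ contribute to $V^{(\gamma\psi^p\tau)}$. Using the same proposition and \eqref{scaling}, we get
\begin{align*}
V^{(\gamma\,\psi^p\tau)}
&=\sum_dz^{p|d|}\,I_d\bigl(c_{pd}\,\gamma(xq^{-pd})\,(\psi^p\tau)(xq^{-pd})\bigr)\\
&=\Gamma\sum_dz^{p|d|}\,I_d\bigl(\Theta_d\,\Fr(c_d\,\tau(xq^{-d}))\bigr).
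\end{align*}
By Lemma \ref{ARR}, the last sum is $\Fr V^{(\tau)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(1)]
By \eqref{cap}, $\Fr V^{(\tau)}=\sA_p(\Psi^{[p]})^{-1}(\hV^{(\tau)})^{[p]}$. Applying $\Psi$ to Theorem \ref{twist} gives \eqref{Fformula}. So the columns of $\sF\,\widehat{\mathbf V}^{[p]}$ are the capped vertices $\hV^{(\gamma\psi^p\tau_i)}$, which are regular by Lemma \ref{formal}. The matrix $\widehat{\mathbf V}^{[p]}$ is invertible over $\cO[[z]]$. Hence $\sF$ is regular.

The constant term of $\sF$ is $\Gamma\sA_p$, so it remains to show that $\sA_p$ is invertible over $\cO$. The map $\xi\mapsto\xi^p$ is $W$-equivariant, injective on $H^r$, and an isomorphism on formal neighborhoods. Therefore $\psi^p(\sS)\otimes\cO$ is dense in $\bigl(\prod_{\xi\in H^r}\cO[[x-\xi]]\bigr)^W$. The latter ring surjects onto $\sK\otimes\cO$. So the columns of $\sA_p$ span a dense submodule of $\sK\otimes\cO$. Submodules are closed, so they span all of it.
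\end{proof}

As in \cite{KS}, the intertwiner conjugates the $p$-curvature to the Frobenius twist of quantum multiplication. This now holds for every $X$, and it survives the specialization $a=t$ and the reduction to $\kk$.

\begin{Cor}
If $N=p$ and $\sF_0=\sF|_{q=\zeta}$, then
$\mathbf M_{\cL^p}(z,a,\zeta)=\sF_0\,\mathbf M_\cL(z^p,a^p,1)\,\sF_0^{-1}$.
\end{Cor}

\begin{proof}
Since $\psi^p$ is multiplicative, $\sA_p\,\cL^{[p]}=\cL^p\sA_p$. Then \eqref{qde} gives $\sF(zq^{p\cL})\,\mathbf M_\cL^{[p]}=\mathbf M_{\cL^p}\,\sF(z)$. Set $q=\zeta$.
\end{proof}

\subsection{Roots of unity of other orders}
\begin{proof}[Proof of Theorem \ref{thmA}(2)]
Let $\zeta$ have any order $N$. For a matrix series $B$, let $\delta_\zeta(B)$ be the least total degree in $z$ of a coefficient that is not regular at $(t,\zeta)$, or $\infty$ if there is none. This number does not change when $B$ is multiplied on either side by an invertible matrix over $\cO[[z]]$. Since $t$ is generic,
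$$
\delta_\zeta(\Psi^{[k]})=k\,\delta_{\zeta^{k^2}}(\Psi)\qquad\text{for all }k\ge1 .
$$
Part (1), with $N$ in place of $p$, gives $\delta_\zeta(\Psi)=\delta_\zeta(\Psi^{[N]})=N\delta_1(\Psi)$. Thus $\Psi$ has poles at all roots of unity or at none, and by hypothesis $0<\delta_1(\Psi)<\infty$.

If $\Psi C(\Psi^{[p]})^{-1}$ is regular, then it is invertible over $\cO[[z]]$, since its constant term is $C$. Hence
$$
N\delta_1(\Psi)=\delta_\zeta(\Psi^{[p]})=\frac{pN}{\gcd(N,p^2)}\,\delta_1(\Psi).
$$
So $\gcd(N,p^2)=p$, which is equivalent to \eqref{order}.
\end{proof}

\subsection{Example $X=T^*\PP^1$}\label{s:P1}
Let $\kk=\CC$ and $N=p>1$. Take a point $t$ with $a_1=a_2=1$ and $\hbar$ transcendental. We claim that $\sF'=\Psi\sA_p(\Psi^{[p]})^{-1}$ is not regular at $(t,\zeta)$.

Suppose that it is, and specialize $a_1=a_2=1$. Then $\sK$ has the basis $1,\eta$, where $\eta=x^{-1}-1$ satisfies $\eta^2=0$ and $\psi^p\eta=p\eta$. Write $\Gamma=\Gamma_0(1+c\eta)$. At $q=\zeta$ the coefficient $c$ is an algebraic number minus $\frac2p\,hD'(h)/D(h)$, where $h=\hbar^{-1}$. So $c$ is a unit. We have
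$$
\sF'^{-1}\sF=\Gamma_0\Bigl(1+\frac cp\,(\Psi\eta\Psi^{-1})^{[p]}\Bigr).
$$
It follows that $\Psi\eta\Psi^{-1}$ has no pole at $q=1$. Its value there is a nonzero nilpotent matrix. By \eqref{qde} this matrix commutes with quantum multiplication by $y=x^{-1}$. But the latter operator satisfies the irreducible Bethe equation $(1-y)^2=z(1-hy)^2$, so it has distinct eigenvalues. This is a contradiction.

\section{Algebraicity}

In this section $\kk=\CC$. We show that, to any finite order in $q-\zeta$, the capped vertex depends only on the restriction of the descendant to a finite scheme.

\subsection{Rationality of the capped vertex}
We use the following result.

\begin{Thm}[Smirnov \cite{S1}, Zhu \cite{Zh}]\label{rational}
For every Nakajima variety with a generic stability condition and every $\tau\in\sS[a^{\pm1}]$, the coordinates of $\hV^{(\tau)}$ are expansions of rational functions of $z,a,q$.
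\end{Thm}

A change of polarization replaces $\hV^{(\tau)}$ by $\cL^{-1}\hV^{(\cL\tau)}$ for a tautological line bundle $\cL$, up to a rescaling of $z$. So the statement does not depend on this choice.

\subsection{A recurrence for descendants}

\begin{Lem}\label{recurrence}
Let $\sigma\in\sS$, $N\ge1$ and $s=\psi^N\sigma$. There are matrices $Q_0=1,Q_1,Q_2,\dots$ over $\Z[a^{\pm1},q^{\pm1}][[z]]$ such that $Q_k\equiv Q_1^k$ modulo $1-q^N$, and
\begin{equation}\label{rec}
\sum_{k=0}^n(-1)^k\binom nk Q_k\,\hV^{(s^{n-k}\tau)}\equiv0\pmod{(1-q^N)^n}
\end{equation}
for all $n\ge1$ and all $\tau\in\sS[a^{\pm1}]$.
\end{Lem}

\begin{proof}
Let $\varpi:\mathcal C\to\mathsf{QM}$ be the universal curve over the space of quasimaps relative at $0$. Let $\mathrm{pr}:\mathcal C\to\PP^1$ contract the bubbles. For $u\in\{0,\infty\}$ put
$$
\sigma_u=\varpi_*\bigl(\sigma\otimes\mathrm{pr}^*[\cO_u]\bigr).
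$$
Since $\varpi$ is a flat projective family of curves, these classes lie in the equivariant K-theory of vector bundles on $\mathsf{QM}$. The class $\sigma_\infty$ is the usual descendant. On $\PP^1$ we have $[\cO_\infty]-[\cO_0]=(q^{-1}-1)[\cO(-\infty)]$. Hence $1-q$ divides $\sigma_\infty-\sigma_0$. Put $s_u=\psi^N\sigma_u$. Then
\begin{equation}\label{divides}
1-q^N\ \text{ divides }\ s_\infty-s_0 .
\end{equation}

Consider the capped vertex with descendant $\tau$ and the extra insertion $s_0^k$. A $\CC^\times_q$-fixed quasimap consists of a chain of bubbles at $0$ and a point of some $F_d$, glued at a node. On this locus the normalization sequence gives
$$
\sigma_0=\sigma|_{\mathrm{node}}+(1-q^{-1})\bigl(H^\bullet(\text{bubbles},\sigma)-\sigma|_{\mathrm{node}}\bigr).
$$
If there are no bubbles, $\sigma_0$ is the pullback of $\sigma\in\sK$. In both cases $\sigma_0$ is pulled back from the factor that produces $\Psi$ in \eqref{cap}. The same localization therefore expresses our series as $\Psi_kV^{(\tau)}$, with an operator $\Psi_k$ independent of $\tau$.

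Put $Q_k=\Psi_k\Psi^{-1}$, so that the series equals $Q_k\hV^{(\tau)}$. By properness it lies in $\sK[q^{\pm1}][[z]]$. Since $\widehat{\mathbf V}$ is invertible, $Q_k$ has entries in the stated ring.

The left side of \eqref{rec} is the capped vertex with the insertion $(s_\infty-s_0)^n$. So \eqref{rec} follows from \eqref{divides}. In the same way $Q_k\hV^{(\tau)}\equiv\hV^{(s^k\tau)}\equiv Q_1^k\hV^{(\tau)}$ modulo $1-q^N$.
\end{proof}

For $N=1$ the matrix $\cM_\sigma=Q_1|_{q=1}$ satisfies $\cM_\sigma\hV^{(\tau)}=\hV^{(\sigma\tau)}$ at $q=1$. This is the operator of quantum multiplication of \cite{PSZ,KPSZ}. The map $\sigma\mapsto\cM_\sigma$ is a ring homomorphism, and $\cM_\sigma$ is rational by Theorem \ref{rational}.

\begin{Lem}\label{charpoly}
If $\zeta$ has order $N$, the characteristic polynomial of $Q_1|_{q=\zeta}$ is
$$
\chi_\sigma(u)=\det\bigl(u-\cM_\sigma(z^N,a^N)\bigr).
$$
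\end{Lem}

\begin{proof}
Let $\sF$ be the intertwiner for $p=N$ at a generic point. At $q=\zeta$ we have $Q_1\hV^{(\tau)}=\hV^{(s\tau)}$. By Lemma \ref{formal} this also holds for formal descendants. Then \eqref{Fformula} gives, at $q=\zeta$,
$$
Q_1\sF\,(\hV^{(\tau)})^{[N]}=\hV^{(\gamma\,\psi^N(\sigma\tau))}
=\sF\,\cM_\sigma(z^N,a^N)\,(\hV^{(\tau)})^{[N]} .
$$
So the two matrices are conjugate.
\end{proof}

\subsection{The finite scheme}
We return to the setting of Theorem \ref{thmB}, and fix $n\ge1$. Let $A\subset A^h\subset\widehat A$ be the rings of rational, algebraic and formal power series in $z$ and $a-t$, each tensored with $\CC[q]/(q-\zeta)^n$. Then $A$ is a noetherian local ring, $A^h$ is its henselization, and $\widehat A$ is its completion. By Theorem \ref{rational}, the capped vertex defines an $A$-linear map
$$
\sC:\sS\otimes A\to\sK\otimes A,\qquad \sC(\tau)=\hV^{(\tau)}\bmod(q-\zeta)^n .
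$$
We use the same letter for its extensions of scalars. Let $\mathbb F$ be an algebraic closure of $\CC(z,a)$ that contains the algebraic power series.

\begin{Prop}\label{finite}
The map $\sC$ factors through a quotient ring $B$ of $\sS\otimes A$ that is finite over $A$. Every point $x$ of $B$ with values in $\mathbb F$ satisfies $x^N=b(z^N,a^N)$ for a Bethe root $b$.
\end{Prop}

\begin{proof}
Fix $\sigma\in\sS$ and put $s=\psi^N\sigma$. Consider the matrix polynomials $\sum_kR_ku^k$ over $\widehat A$ such that $\sum_kR_k\sC(s^k\tau)=0$ for all $\tau$. They form a left ideal. By Lemma \ref{recurrence}, it contains
$$
\mathcal P(u)=\sum_{k=0}^n(-1)^k\binom nkQ_k\,u^{n-k}.
$$
Multiplying by the adjugate matrix, we see that it contains the monic scalar polynomial $f=\det\mathcal P$. Modulo $q-\zeta$ we have $\mathcal P\equiv(u-Q_1)^n$. By Lemma \ref{charpoly},
\begin{equation}\label{system}
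f=\chi_\sigma^n+(q-\zeta)f',\quad \deg f'<n\rk\sK,\qquad
\sC(f(s)\tau)=0\ \text{ for all }\tau\in\sS .
\end{equation}
This is a system of linear equations for the coefficients of $f'$, defined over $A$. Since $A$ is noetherian, it is equivalent to a finite subsystem. It has a solution over the faithfully flat extension $\widehat A$. Hence it has a solution over $A$. Let $f_\sigma\in A[u]$ be the resulting monic polynomial.

Let $B$ be the quotient of $\sS\otimes A$ by the ideal generated by all the $f_\sigma(\psi^N\sigma)$. By \eqref{system}, $\sC$ factors through $B$. The ring $\sS$ is finite over the finitely generated ring $\psi^N(\sS)$, whose image in $B$ is integral over $A$. So $B$ is finite over $A$.

Let $x$ be a point of $B$ with values in $\mathbb F$. Then $\chi_\sigma(\sigma(x^N))=0$ for every $\sigma$. Thus $\sS$ is the union of the finitely many subgroups
$$
\{\sigma:\ \sigma(x^N)=\sigma(b(z^N,a^N))\},
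$$
indexed by the Bethe roots $b$. Each of them has a torsion-free quotient. A vector space over $\Q$ is not a finite union of proper subspaces, so one of them is all of $\sS$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
The ring $B^h=B\otimes_AA^h$ is a finite product of henselian local rings $B^h_\xi$, indexed by points $\xi\in(\CC^\times)^r/W$. Their completions $\widehat B_\xi$ are the factors of $\widehat B=B\otimes_A\widehat A$. The map $\sS\otimes\cO\to\widehat B$ extends continuously to $\hS$. By density and Lemma \ref{formal}, the capped vertex of a formal descendant, taken modulo $(q-\zeta)^n$, is the value of $\sC$ on its image in $\widehat B$.

We compute the image of $\gamma$. If $\xi\notin H^r$, its component in $\widehat B_\xi$ is zero. Let $\Pi$ be the product of all $(1-\zeta^jw^{-1})(1-\zeta^j\hbar^{-1}w^{-1})$, where $w$ is a weight of $M\oplus\fg$, $0\le j<N$ and $p\nmid j$. If $\xi\in H^r$, then $\Pi$ is a unit of $B^h_\xi$, and so is $\cD$. By \eqref{logg}, the component of $\gamma$ is
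\begin{equation}\label{gammaB}
\cD^{1/p}\cdot\gamma',\qquad \gamma'\in(\sS\otimes A)[\Pi^{-1}],
\end{equation}
for some $p$-th root of $\cD$ in $\widehat B_\xi$. By Hensel's lemma all these roots lie in $B^h_\xi$. Hence the image of $\gamma$ lies in $B^h$.

By \eqref{Fformula}, the columns of $\sF\,\widehat{\mathbf V}^{[p]}$ modulo $(q-\zeta)^n$ are the vectors $\sC(\gamma\,\psi^p\tau_i)\in\sK\otimes A^h$. The matrix $\widehat{\mathbf V}^{[p]}$ is invertible over $A$. So $\sF_0,\dots,\sF_{n-1}$ are algebraic.

Finally, extend scalars to $\mathbb F$. Then $B^h$ becomes a product of local artinian rings $B_x$, indexed by the points $x$ of Proposition \ref{finite}. The factor $B_x$ and its idempotent are defined over $\CC(z,a)(x)$. Either the component of $\gamma$ in $B_x$ is zero, or $\Pi(x)\neq0$ and the component has the form \eqref{gammaB}. In the second case $\cD/\cD(x)$ is unipotent in $B_x$. Its unipotent $p$-th root is a finite binomial series, defined over $\CC(z,a)(x)$. So the component of $\gamma$ is the scalar $\cD(x)^{1/p}$ times an element defined over $\CC(z,a)(x)$. Applying $\sC$ gives \eqref{Falg} for $k<n$. Since $n$ was arbitrary, the theorem is proved. \qed

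\section{Isolated Fixed Points}

In this section $X^T$ is finite and $t$ is generic. By the localization theorem, the idempotents $1_j$ of the fixed points form a basis of $\sK\otimes\sB$. In this basis $\sA_p=1$ and $\Gamma$ is diagonal.

Let $\sB'=\sB[(1-q^k)^{-1}:k\ge1]$. By Proposition \ref{loc} and Lemma \ref{support}, the bare vertices have coefficients in $\sB'$. By \eqref{cap}, so does $\Psi$. Unique factorization in $\Z[a^{\pm1},q^{\pm1}]$ shows that an element of $\sB'$ with no poles at roots of unity lies in $\sB$.

\subsection{Reduction to scalars}
Let $v_j$ be the $j$-th component of $V^{(1)}$.

\begin{Lem}\label{scalar}
The matrix $\Phi=\Psi\diag(v_j)$ has entries in $\sB[[z]]$. The coefficients of $\log v_j$ have at most simple poles at $q=1$.
\end{Lem}

\begin{proof}
Let $\zeta$ have any order $N$. The tuples of weights $x_j$ at the fixed points are distinct modulo $W$, because tautological classes generate $\sK$. Since $t$ is generic, the sets $W\cdot x_j(t)\,\langle\zeta\rangle^r$ are disjoint. Let $e_j\in\hS$ have germ $1$ on the $j$-th set and germ $0$ elsewhere.

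Then $e_j(xq^{-d})=e_j(x)$, and the class of $e_j$ is $1_j$. So \eqref{vertex} gives $V^{(e_j\tau)}=V^{(\tau)}_j\,1_j$. By Lemma \ref{formal}, the series $\Psi_{ij}V_j^{(\tau)}$ has no pole at $q=\zeta$. Taking $\tau=1$ proves the first claim.

Now take $\tau=\cL$ and $i=j$, and divide by $\Phi_{jj}=1+O(z)$. By \eqref{shift}, the ratio $v_j(zq^{-\cL})/v_j(z)$ has no pole at $q=1$. So the coefficient of $z^d$ in $\log v_j$ becomes regular after multiplication by $q^{-\langle\cL,d\rangle}-1$. Choose $\cL$ with $\langle\cL,d\rangle\ne0$.
\end{proof}

\begin{Cor}\label{corKS}
In the basis $\{1_j\}$, the matrix $\Psi(\Psi^{[p]})^{-1}$ and the series $v_j^{[p]}/v_j$ have no poles at roots of unity of order $pm$ with $\gcd(p,m)=1$.
\end{Cor}

\begin{proof}
We have $\sF=\Phi\,\Gamma\diag(v_j^{[p]}/v_j)\,(\Phi^{[p]})^{-1}$, and the same formula without $\Gamma$ gives $\Psi(\Psi^{[p]})^{-1}$. Apply Theorem \ref{thmA}(1).
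\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
Let $\psi^k$ act on series by raising $z$, $a$ and $q$ to the power $k$. The rings $\sB$ and $\sB'$ are torsion-free and stable under these operations. For a prime $\ell$, the map $\psi^\ell$ lifts the Frobenius map modulo $\ell$. Hence both are $\lambda$-rings \cite{Wi}. Over each of them, $\Exp$ is therefore a bijection from the series with constant term $0$ to the series with constant term $1$.

Fix $j$ and put $\lambda=-\log v_j$. Then $v_j^{-1}=\Exp(f)$, where
$$
f=\sum_{k\ge1}\frac{\mu(k)}{k}\,\psi^k\lambda\in\sB'[[z]]
$$
and $\mu$ now denotes the M\"obius function. By Lemma \ref{scalar}, the polar part of $\lambda$ at $q=1$ is $Y(z,a)/(1-q)$ for some series $Y$.

Let $\zeta$ have order $N$, and put $q=\zeta e^\epsilon$. By Corollary \ref{corKS}, $\lambda-\lambda^{[N]}$ is regular at $\epsilon=0$. So the polar part of $\lambda$ there is $-\psi^NY/(N^2\epsilon)$. Apply this to $q^k=\zeta^ke^{k\epsilon}$. The order of $\zeta^k$ is $n/k$, where $n=\operatorname{lcm}(N,k)$. Hence the polar part of $\frac1k\psi^k\lambda$ at $q=\zeta$ is
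$$
-\frac1k\cdot\frac{\psi^nY}{(n/k)^2\,k\epsilon}=-\frac{\psi^nY}{n^2\epsilon}.
$$
It depends on $k$ only through $n$.

Suppose that $N>1$, and choose a prime $\ell\mid N$. The squarefree integers come in pairs $k,\ell k$ with $\ell\nmid k$. The two members of a pair have the same $n$ and opposite values of $\mu$. So $f$ has no pole at $q=\zeta$. For $N=1$ the computation shows that the pole is at most simple. We conclude that $(1-q)f\in\sB[[z]]$.

Let $\Omega_j\in\sB_0[[z]]$ be the value of $(1-q)f$ at $q=1$. Then $f_j'=f-\Omega_j/(1-q)$ lies in $\sB[[z]]$. The factorization holds with
$$
\Psi^{\mathrm{reg}}=\Phi\,\diag(\Exp f_j').
$$
If the series $\Omega'_j$ give another factorization, then $\Exp\bigl((\Omega_j-\Omega_j')/(1-q)\bigr)$ has no pole at $q=1$. Looking at the terms of lowest degree in $z$, we get $\Omega_j=\Omega_j'$. \qed

\end{document}
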